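\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\frat}{Frat}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\sym}{Sym}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}{Conjecture}

\begin{document}
\title{Finite groups whose generating graph is perfect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generating graph $\Gamma(G)$ of a finite group $G$ joins two elements when they generate $G$. Lucchini and Nemmi determined the nilpotent groups for which this graph is perfect. We determine all the soluble groups with this property. Modulo the Frattini subgroup they form seven families, and an induced 5-cycle is the only obstruction. We also prove that if $G$ is any 2-generated finite group and $\Gamma(G)$ has no induced 5-cycle, then the index of the soluble radical of $G$ is bounded by an absolute constant.
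\end{abstract}
\maketitle

\section{Introduction}

All groups in this paper are finite. The generating graph $\Gamma(G)$ of a 2-generated group $G$ has vertex set $G$, and its edges are the pairs of distinct elements that generate $G$. A good deal is known about its global shape. For instance, the non-isolated vertices form a connected graph when $G$ is soluble \cite{CL}, and no non-identity element is isolated when all the proper quotients of $G$ are cyclic \cite{BGH}. Here we are concerned with its induced subgraphs.

\

A graph is perfect if clique number and chromatic number agree on all its induced subgraphs. A hole is an induced cycle of length at least 4, and an antihole is a hole of the complementary graph. By the strong perfect graph theorem \cite{CRST}, a graph is perfect exactly when it has no hole or antihole of odd length.

Lucchini and Nemmi \cite{LN} began the study of the groups for which $\Gamma(G)$ is perfect. They proved that a 2-generated nilpotent group has this property if and only if $|G:\frat(G)|$ is a product of at most four primes (throughout, primes are counted with multiplicity). They also settled the dihedral, symmetric and alternating groups and several classes of small groups, and conjectured that every non-abelian simple group has a 5-hole. Their examples show the main difficulty in going further: the property does not pass to quotients.

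Our first result solves the problem for all soluble groups, and for a wider class. We write $D_s$ for the dihedral group of order $2s$, with $D_1=C_2$. A \emph{minimal Frobenius group} is a group $V\rtimes C_p$ with $p$ prime and $V$ faithful and irreducible. We call $H$ \emph{thin} if $H/\frat(H)$ is $C_p\times C_p$ or a minimal Frobenius group.

\begin{thm}\label{main}
Let $G$ be a 2-generated group. Assume that $G$ is soluble or, more generally, that $G/\frat(G)$ has abelian socle. Then $\Gamma(G)$ is perfect if and only if it has no 5-hole, and this happens if and only if $G/\frat(G)$ is one of the following.
\begin{enumerate}
\item An abelian group whose order is a product of at most four primes.
\item $V\rtimes A$, where $A$ is abelian, $|A:\frat(A)|$ is a product of at most two primes, and $V$ is a non-trivial irreducible module.
\item $(V\rtimes C_p)\times B$, where $V\rtimes C_p$ is a minimal Frobenius group, $B$ is a minimal Frobenius group or an abelian group whose order is a product of two primes, and $p\nmid|B:B'|$.
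\item $(V_1\times V_2)\rtimes A$, where $A$ is a cyclic $p$-group, $V_1,V_2$ are non-isomorphic non-trivial irreducible modules, and $|A:C_A(V_1)|=p$.
\item $D_s\times D_t$ or $D_s\times C_{2p}$, where $s,t$ are odd and $p$ is an odd prime.
\item $V\rtimes D_s$, where $s$ is even or a prime power, and $V$ is an irreducible module on which $D_s$ induces a non-abelian group.
\item $V\rtimes H$, where $H$ is thin and non-abelian, $V$ is a faithful irreducible module, and $C_V(h)=0$ for all $h\in H\setminus\frat(H)$.
\end{enumerate}
\end{thm}

Family (1) is the nilpotent case of \cite{LN}. Family (7) includes the primitive Frobenius groups whose complement is generalized quaternion or $\mathrm{SL}_2(3)$. All the groups in the list are soluble, of Fitting length at most three. Our second result needs no hypothesis on the socle.

\begin{thm}\label{radical}
There is an absolute constant $c$ with the following property. If $G$ is a 2-generated group and $\Gamma(G)$ has no 5-hole, then the soluble radical of $G$ has index at most $c$.
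\end{thm}

\begin{cor}
With finitely many exceptions, the generating graph of a 2-generated group with trivial soluble radical contains a 5-hole.
\end{cor}

We have not been able to remove the finitely many possibilities that Theorem \ref{radical} leaves for the quotient by the radical. We expect that none occurs, so that the list in Theorem \ref{main} is complete for all finite groups.

\begin{con}
If $G$ is 2-generated and $\Gamma(G)$ has no 5-hole, then $G$ is soluble.
\end{con}

Since holes need not lift from quotients, we construct them from the bottom of the group, by modifying a closed walk such as $(a,b,a,b,ab)$ inside the socle. For abelian minimal normal subgroups this is a problem in linear algebra, in the spirit of \cite{CL}. For non-abelian ones we use crowns and random generation. The classification of the finite simple groups is needed only for non-soluble groups.

\section{Perfect graphs}

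We write $x\sim y$ if $\gen{x,y}=G$, allowing $x=y$. A \emph{pentagon} of $G$ is a sequence $(x_1,\dots,x_5)$ with $x_i\sim x_{i+1}$ for all $i$ modulo 5. Its \emph{diagonals} are the pairs of indices $13,24,14,25,35$, and $ij$ is \emph{broken} if $x_i\nsim x_j$. A pentagon with five broken diagonals has distinct terms and is a 5-hole. A diagonal that is broken in a quotient of $G$ is broken in $G$. In particular, a pentagon whose image in a non-cyclic quotient has the form $(a,b,a,b,c)$ breaks 13 and 24.

We use three known facts. First, if $M\unlhd G$, every walk in $G/M$ for the relation $\sim$ lifts to a walk in $G$, possibly not closed; this follows from Gasch\"utz's lemma in the form \cite[Lemma 6]{CL}. Second, neither perfectness nor the existence of a 5-hole is affected by passing to $G/\frat(G)$. Third, an element lying in a unique maximal subgroup belongs to no hole or antihole of length at least 5. The last two are in \cite[Section 3]{LN}.

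\begin{lemma}\label{criteria}
Let $\Delta\subseteq G$ contain every non-isolated vertex that lies in more than one maximal subgroup. Then $\Gamma(G)$ is perfect in each of the following cases.
\begin{enumerate}
\item[(a)] There are maps $\phi,\psi$ on $\Delta$ such that $x\sim y$ if and only if $\phi(x)\ne\phi(y)$ and $\psi(x)\neq\psi(y)$.
\item[(b)] $\Delta$ is bipartite.
\item[(c)] $\Delta$ is 3-colourable and is a disjoint union $R\cup T\cup U$, where $T$ is independent, $R\cup T$ and $T\cup U$ are bipartite, and every vertex of $R$ is adjacent to every vertex of $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
All odd holes and antiholes lie in $\Delta$. In (a), $\Delta$ is the complement of the line graph of a bipartite multigraph, so it is perfect. Case (b) is clear. In (c) there is no odd antihole of length at least 7, as these are not 3-colourable. An odd hole meets both $R$ and $U$, so its vertices in $R\cup U$ form a path with two or three vertices. The remaining vertices span an edge inside $T$, which is impossible.
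\end{proof}

A \emph{paw} is a triangle with a pendant edge.

\begin{lemma}\label{paw}
If $X$ is 2-generated and non-cyclic, and $\Gamma(X)$ has no induced paw, then $X$ is thin.
\end{lemma}
\begin{proof}
A connected paw-free graph is triangle-free or complete multipartite \cite{Ol}. Every edge $\{a,b\}$ lies in the triangle $\{a,b,ab\}$, so every component of $\Gamma(X)$ is complete multipartite. Thus $\Gamma(X)$ is a cograph, that is, it has no induced path on four vertices. A non-cyclic soluble group with this property is thin \cite[Theorem 4]{LN}.

Suppose that $X$ is not soluble, and let $L$ be a minimal non-soluble quotient. It has a unique minimal normal subgroup $N$, which is non-abelian. An induced paw in $\Gamma(L)$ would lift to a walk $d\sim c\sim a\sim b$ in $X$ with $d\nsim a,b$, which is impossible in a complete multipartite graph. So the components of $\Gamma(L)$ are complete multipartite too. If $L/N$ is cyclic, then $1$ is the only isolated vertex \cite{BGH}; but a group with this property whose generating graph is a cograph is soluble \cite[Theorem 5]{LN}. Hence $L/N$ is not cyclic.

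Let $L=\gen{a,b}$, let $\cC$ be the component containing $a$ and $b$, and let $P(x)$ be the part of $\cC$ containing $x$. Conjugation by $a$ and by $b$, hence by $L$, preserves $\cC$. The set $\cC\setminus P(x)$ is the neighbourhood of each element of $P(x)$, so it is invariant under left multiplication by these elements. Choose a conjugate $a'=ka$ of $a$ with $1\ne k\in N$. Since $L/N$ is not cyclic, $a'\in P(a)$. So $a'\sim b$, and similarly $a'b\in P(ab)$. Now $k=a'a^{-1}=(a'b)(ab)^{-1}$ preserves both $\cC\setminus P(a)$ and $\cC\setminus P(ab)$, whence $k\cC=\cC$. The elements $k$ with $k\cC=\cC$ form a normal subgroup, which must contain $N$. So every pair in $Na\times Nb$ generates $L$. This gives $N\le\frat(L)$, a contradiction.
\end{proof}

\begin{lemma}\label{socle}
Let $\frat(G)=1$ and let $N_1,\dots,N_t$ be the minimal normal subgroups of $G$. Then every abelian normal subgroup is complemented, $C_G(\soc G)\le\soc G$, and every chief factor of $G/\soc G$ is $G$-isomorphic to a chief factor of some $G/N_iC_G(N_i)$.
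\end{lemma}
\begin{proof}
The first two statements are standard, as $\soc G$ is the generalized Fitting subgroup. The second gives $\bigcap_iN_iC_G(N_i)=\soc G$, and the third follows.
\end{proof}

\subsection{Metabelian groups}

\begin{prop}\label{metab}
Let $G=(V_1\times\dots\times V_k)\rtimes A$ be 2-generated with $\frat(G)=1$, where $A$ is abelian and the $V_i$ are pairwise non-isomorphic non-trivial irreducible modules. If $G$ belongs to one of the families (1)--(5), then $\Gamma(G)$ is perfect. Otherwise $\Gamma(G)$ has a 5-hole.
\end{prop}
\begin{proof}
The group $G$ acts on each $V_i$ by affine maps. Since $H^1(A,V_i)=0$, the maximal subgroups not containing $V_1\times\dots\times V_k$ are the point stabilizers of these actions. Call $x$ \emph{active} on $V_i$ if it does not centralize $V_i$; then $x$ has a unique fixed point $\phi_i(x)$. If $x$ induces a non-zero translation, put $\phi_i(x)=\infty$. Elements inducing the identity map on some $V_i$ are isolated. For the others,
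\begin{equation}\label{labels}
x\sim y\iff\text{their images generate $A$, and $\phi_i(x)\ne\phi_i(y)$ for all $i$.}
\end{equation}

We first check perfectness. Family (1) is \cite[Theorem 1]{LN}. In (2) with $A$ cyclic, and in (3) with $B$ cyclic, a non-isolated element that maps to a generator of this cyclic group lies in a unique maximal subgroup. The elements that do not map to a generator are covered by two proper subgroups, so Lemma \ref{criteria}(b) applies. If instead $A$, respectively $B$, is abelian and non-cyclic, apply Lemma \ref{criteria}(a) to $\phi_1(x)$ and the maximal subgroup of $A$, respectively $B$, that contains the image of $x$. In the remaining case of (3), and in (4), the first condition in \eqref{labels} follows from the second, so Lemma \ref{criteria}(a) applies to $\phi_1,\phi_2$.

In (5) the quotient $C_2\times C_2$ gives a 3-colouring, and we use Lemma \ref{criteria}(c), considering only non-isolated vertices. For $D_s\times D_t$, let $R,U,T$ consist of the pairs (rotation, reflection), (reflection, rotation) and (reflection, reflection). For $D_s\times C_{2p}$, let $M=D_s\times C_2$. Let $R$ consist of the elements of $M$ that project to rotations, and let $T$ and $U$ consist of the elements inside and outside $M$ that project to reflections. Every other non-isolated vertex lies in a unique maximal subgroup.

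To construct holes we choose a pentagon of $A$, one Sylow subgroup $A_p$ at a time. If $A_p=\gen g$, the default choice is $(g,g,g,g,g)$; we can break any one diagonal by putting $g^p$ at its ends. If $A_p$ is not cyclic, the default choice is $(a,b,a,b,c)$ with $a,b,c$ pairwise generating. This breaks 13 and 24, and its rotations break any two disjoint diagonals. We then lift to $G$ by \eqref{labels}, prescribing the values of $\phi_i$ on the active terms according to a rotation of $(\alpha,\beta,\alpha,\beta,\gamma)$, which is possible as $|V_i|\ge3$. So each $V_i$ can break one diagonal, or two disjoint diagonals, provided their ends are active on $V_i$.

If $k=0$ and $|A|$ has at least five prime factors, we can break $\{13,24\}$, $\{14,25\}$ and $35$. So let $k\ge1$ and put $d_i=|A:C_A(V_i)|$. Call $V_i$ \emph{special} if $d_i=2$ and $A_2$ is not cyclic.

\smallskip\noindent a) $A$ is cyclic. Let $\pi$ be the set of primes dividing $|A|$. If $k\ge3$, three modules break all the diagonals. If $k=2$ and some $p\in\pi$ differs from $d_1$ and $d_2$, let $A_p$ break 35. All terms stay active, and $V_1,V_2$ break the other diagonals. If there is no such $p$, then $G$ is in (3) or (4). If $k=1$ and $\pi\setminus\{d_1\}$ contains three primes, use them to break $14,25,35$. The first four terms stay active, and $V_1$ breaks 13 and 24. Otherwise $G$ is in (2) or (3).

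\smallskip\noindent b) $A$ is not cyclic and some module, say $V_1$, is not special. Choose $p\mid d_1$ such that $A_p$ is cyclic or $|A_p:C_{A_p}(V_1)|\ge3$. We claim that the default pentagon can be chosen with all terms active on $V_1$ and, if $k\geq 2$, with the third and fifth active on $V_2$.

It suffices to consider a non-cyclic Sylow subgroup $P$ with proper subgroups $K_1,K_2$, where $|P:K_1|\ge3$, and to find pairwise generating $a,b,c\notin K_1$ with $a,c\notin K_2$. Let $M_i\ge K_i$ be maximal. If $|P|$ is odd there are at least four maximal subgroups, so we can take $a,c\notin M_1\cup M_2$ and $b\notin M_1$. Otherwise take an element outside $\frat(P)$ from each of the three maximal subgroups, choosing the one in $M_1$ outside $K_1$, and call $b$ the one in $M_2$. This proves the claim.

Thus 13 and 24 are broken, and $V_1$ breaks 14 and 25. If $k\ge2$, then $V_2$ breaks 35. Let $k=1$ and fix a non-cyclic Sylow subgroup $P$, with $P=A_p$ if possible. Any Sylow subgroup other than $P$ and $A_p$ can break 35, so assume there is none. If $A=P$ then $G$ is in (2). Otherwise $A=P\times A_p$ with $A_p$ cyclic, and if $d_1=p$ then $G$ is in (3). If $d_1\neq p$, let $A_p$ break 35. The terms 1, 2, 4 stay active. The fifth is active if $p^2\mid d_1$; if not, $P$ acts non-trivially and we choose $c\in P$ active. So $V_1$ still breaks 14 and 25.

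\smallskip\noindent c) All the $V_i$ are special. Then $\frat(A)=1$ and $A=C_2^2\times B$, with $B$ central of odd order. Take for $a,b,c$ the three involutions, in any order. A module centralized by $c$, $a$ or $b$ breaks $14$, $25$ or $35$ respectively. So if there are $j$ distinct subgroups $C_A(V_i)$, the modules can break any $j$ of these three diagonals. The group $B$ can break any one of them if $B\ne1$, and both 14 and 35 if $|B|$ is composite. We obtain a hole unless $j+\ell\le2$, where $\ell$ is the number of prime factors of $|B|$, and then $G$ is in (5).
\end{proof}

\subsection{Modules of higher dimension}\label{modules}

Let $G=V\rtimes X$ be 2-generated, with $V$ an irreducible left $X$-module. Put $F=\End_X(V)$, $q=|F|$ and $n=\dim_FV$. Let $Z$ be the $F$-space of derivations $\zeta:X\to V$, so that $\zeta(xy)=\zeta(x)+x\zeta(y)$, and let $m=\dim Z$. For $x\in X$ and a lift $g=(v,x)\in G$, set
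\[
Z_x=\{\zeta\mid\zeta(x)=0\},\qquad V_x=\{\zeta(x)\mid\zeta\in Z\},\qquad\Phi(g)=\{\zeta\mid\zeta(x)=v\}.
\]
The complements of $V$ are the graphs of the derivations. So, for lifts $g,h$ of $x,y$,
\begin{equation}\label{disjoint}
g\sim h\iff x\sim y\ \text{ and }\ \Phi(g)\cap\Phi(h)=\varnothing.
\end{equation}
By varying the lift we can make $\Phi(g)$ any coset of $Z_x$. We can also make it empty, unless $V_x=V$, in which case we call $x$ \emph{full}.

If $x\sim y$, evaluation embeds $Z$ in $V_x\oplus V_y$. Hence $Z_x\cap Z_y=0$, and $m\le2n-1$ because $G$ is 2-generated. The spaces $Z_x$ and $V_x$ do not change when $x$ is inverted. Also $V_x\supseteq(x-1)V$, so $V_x$ is $x$-invariant. If $V$ is non-trivial then $m\ge n$, and when $m=n$ we identify $Z$ with $V$ and $\Phi(g)$ with the set of fixed points of the affine map $g$.

In the rest of this subsection $X$ induces a non-abelian group on $V$. Then $n\ge2$, and no member of a generating pair of $X$ acts trivially. A \emph{triangle} will now mean a triple $(a,b,c)$ with $abc=1$ and $X=\gen{a,b}$. Two triangles are \emph{neighbours} if they share two terms, up to inversion. Since $V_a+V_b=V$, the map $(u,v,w)\mapsto u+av-w$ sends $V_a\oplus V_b\oplus V_{ab}$ onto $V$, and its kernel contains a copy of $Z$. This gives a form of Scott's inequality \cite{Sc}:
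\begin{equation}\label{scott}
\dim V_a+\dim V_b+\dim V_c\ge m+n.
\end{equation}

For $x\sim y$, let $e(x,y)=\dim V_x+\dim V_y-m$ be the codimension of $Z_x+Z_y$ in $Z$. The edge $\{x,y\}$ is \emph{tight} if $e(x,y)=0$. A triangle is \emph{tight} if it has a tight edge, \emph{free} if $Z_a=Z_b=Z_c=0$, and \emph{exceptional} if $q=2$ and $e=1$ on its three edges. Every other triangle is \emph{good}.

\begin{lemma}\label{good}
If there is a good triangle, then $\Gamma(G)$ has a 5-hole.
\end{lemma}
\begin{proof}
Rotate the triangle so that $Z_c=Z_{ab}$ has the largest dimension, and put $U=Z_a\oplus Z_b$. The group $X$ acts on $Z$ by $(g\zeta)(x)=g\zeta(g^{-1}xg)$. We have $gZ_x=Z_{gxg^{-1}}$, and $g\zeta-\zeta$ is the inner derivation $x\mapsto(x-1)\zeta(g)$. So every non-zero invariant subspace contains all the inner derivations.

Suppose that $U$ contains both $Z_{ab}$ and $Z_{ba}$. By the choice of $c$, each of them is a complement in $U$ to $Z_a$ and to $Z_b$. Then $aU=a(Z_a+Z_{ba})=Z_a+Z_{ab}=U$, and likewise $bU=U$. So $U$ contains the inner derivations. As $U=Z_a\oplus Z_b$, the values at $ab$ of the elements of $U$ include $(a-1)V+a(b-1)V=V$. Thus $Z_{ab}$ has codimension $n$ in $U$, so $\dim Z_a=\dim Z_b=n$, contrary to $m<2n$. Replacing $c$ by $ab$ or $ba$, we may therefore choose $v\in Z_c\setminus U$.

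Put $H_1=Z_a+Z_c$, $H_2=Z_b+Z_c$ and $H_3=U+Fv$. The first two are proper subspaces. We claim that there exists
\[
u\notin U\cup(v+U)\cup H_1\cup H_2.
\]
If $H_3\ne Z$, take $u\notin H_1\cup H_2\cup H_3$. This is possible: three proper subgroups covering a group have equal pairwise intersections, which here would give $Z_a\le H_2$, hence $H_1\le H_2$ and $Z=H_2\cup H_3$. If $H_3=Z$, then $e=1$ on all three edges, so $q\ge3$. In this case $H_1\cap U$ and $H_2\cap U$ are proper in $U$, and we take $u=\lambda v+u'$ with $\lambda\ne0,1$ and $u'\in U\setminus(H_1\cup H_2)$.

Now lift $(a,b,a,b,c)$ to $(x_1,\dots,x_5)$ in such a way that the sets $\Phi(x_i)$ are
\begin{equation}\label{hole}
u+Z_a,\qquad Z_b,\qquad v+Z_a,\qquad u+Z_b,\qquad Z_c.
\end{equation}
Consecutive sets are disjoint, and the points $u,0,v$ show that $14,25,35$ are broken.
\end{proof}

\begin{lemma}\label{nogood}
Assume that there is no good triangle and that $(q,m)\ne(2,2n-1)$. Then $m=n$, and either every triangle is free or $X$ induces a dihedral group on $V$.
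\end{lemma}
\begin{proof}
\noindent a) \emph{A neighbour of a non-tight triangle is not tight.} If there is a free triangle then $m=n$, and the claim for its neighbours follows because $Z_x\ne Z$ when $x$ acts non-trivially. Let $(a,b,c)$ be exceptional. Then $Z_a,Z_b,Z_c$ have the same dimension $k$, and $m=2k+1\le2n-2$, while \eqref{scott} gives $k\ge n-2$. So $k=n-2$ and $m=2n-3$; in particular $n\ge3$, and $V_a,V_b,V_c$ are hyperplanes. By \eqref{scott}, the third term $x$ of a neighbour has $\dim V_x\ge n-1$. So the neighbour is not tight. It is not free either, so it is exceptional.

\smallskip\noindent b) \emph{If there is a tight edge $\{a,b\}$, then $m=n$ and $X$ induces a dihedral group.} Evaluation identifies $Z$ with $V_a\oplus V_b$. Hence $ab$ is full, and
\begin{equation}\label{a2b}
\dim V_{a^2b}=\dim\big((1+a)V_a+V_b\big).
\end{equation}
By a), two of $a,ab,a^2b$ form a tight edge. Suppose that $a$ is full. Then $\{a,ab\}$ is not tight, so $\dim V_{a^2b}=m-n=\dim V_b$, and $(1+a)V\le V_b$ by \eqref{a2b}. This makes $V_b$ a proper non-zero submodule. So no end of any tight edge is full.

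It follows that $\{a,a^2b\}$ is tight, and \eqref{a2b} gives $(1+a)V_a\le V_b$. Symmetrically, $(1+b)V_b\le V_a$. So $V_a\cap V_b$ is a proper submodule, and is zero. Therefore $m=n$ and $(a+1)(a-1)V=(b+1)(b-1)V=0$, as required.

\smallskip\noindent c) \emph{There is no exceptional triangle.} Let $(a,b,c)$ be one. By a), the space $Z_{a^{-1}b}=\{\zeta\mid\zeta(a)=\zeta(b)\}$ has dimension $n-2$, so evaluation at $a$ maps it onto $V_a\cap V_b$. Evaluating at $ab$, we get $(1+a)(V_a\cap V_b)\le V_c$. The triangle $(a^{-1},c^{-1},b^{-1})$ likewise gives $(1+a^{-1})(V_a\cap V_c)\le V_b$.

If $w\in W=V_a\cap V_b\cap V_c$, the first inclusion shows that $aw\in V_a\cap V_c$, and the second that $aw\in V_b$. So $W$ is invariant under $a$, and by symmetry under $b$. Thus $W=0$ and $n=m=3$. Now $X$ induces $C_7\rtimes C_3$ or $\gl_3(2)$ on $V$. Both groups are generated by an element of order 7 and one of order 3, and only the latter has non-zero fixed vectors. Lifting such a pair to $X$, we get a triangle that is neither free nor exceptional. So it is tight, contrary to b).
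\end{proof}

\begin{lemma}\label{twocopies}
Assume that $q=2$, $m=2n-1$ and $G=(V\times V)\rtimes Y$, with $X=V\rtimes Y$. Then $\Gamma(G)$ has a 5-hole.
\end{lemma}
\begin{proof}
We have $Z=Z'\oplus F\zeta_0$, where $Z'$ is the space of derivations of $Y$ and $\zeta_0(v,y)=v$. So $\dim Z'=2n-2$.

Let $n\ge3$. By Lemma \ref{nogood}, $Y$ has a good triangle, which yields the hole \eqref{hole} in $X$. As $q=2$, we are in the case $H_3\ne Z'$ of that construction. Since $e(a,b)\le2n-\dim Z'=2$, the elements $a,b$ are full and $Z'=U+Fv+Fu$. Hence $x_1,\dots,x_4$ are full as elements of $X$. The spaces $Z_{x_i}$ span $Z$, because their sum contains $U$, $\zeta_0$, $\zeta_0-u$ and $\zeta_0-v$.

It suffices to lift this hole to a pentagon of $G$. If $x_5$ is not full, give its lift an empty set $\Phi$, and lift $x_1,\dots,x_4$ successively. If $x_5$ is full, the spaces $Z_{x_i}+Z_{x_{i+1}}$ are hyperplanes, not all equal. So there are $z_i\notin Z_{x_i}+Z_{x_{i+1}}$ with $z_1+\dots+z_5=0$, and we use the cosets $z_1+\dots+z_{i-1}+Z_{x_i}$.

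Let $n=2$. Then $Y$ induces $\gl_2(2)$ and $H^1(Y,V)=0$. The maximal subgroups not containing $V\times V$ are the point stabilizers of three affine actions on $V$, in which $((v_1,v_2),y)$ has translation parts $v_1$, $v_2$ and $v_1+v_2$. Let $Y=\gen{a,b}$ with $a,b$ inducing involutions. Each has lifts with fixed points in just one prescribed action, and the fixed line can be chosen to contain $0$ or not. Lift $(a,b,a,b,ab)$ as follows. Let $x_5=ab$, which fixes only $0$ in each action. Let $x_2$ fix a line through $0$ in the first action, and $x_3$ a line through $0$ in the second. Let $x_1,x_4$ fix lines missing $0$ in the third. These last two lines are not parallel, so they meet, and we have a hole.
\end{proof}

\begin{prop}\label{abmin}
Let $G$ be 2-generated with $\frat(G)=1$, and assume that $\Gamma(G)$ has no 5-hole. Let $V$ be an abelian minimal normal subgroup such that $G/C_G(V)$ is non-abelian and no chief factor of $G/\soc G$ is $G$-isomorphic to $V$. Then either $G$ belongs to family (7), or $G/C_G(V)$ is dihedral and $H^1(G/V,V)=0$.
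\end{prop}
\begin{proof}
Write $G=V\rtimes X$, and suppose first that $(q,m)=(2,2n-1)$. By Lemma \ref{twocopies}, no chief factor of $X$ is isomorphic to $V$, so all derivations vanish on $C_X(V)$. For a faithful irreducible module, $\dim H^1\le n/2$ \cite[Theorem 1]{GH}, and $H^1=0$ if the group is soluble. The first statement gives $n=2$, and then the second gives a contradiction.

So Lemmas \ref{good} and \ref{nogood} show that $m=n$, and we may assume that all triangles are free. Then every lift of a non-isolated element of $X$ has exactly one fixed point, which can be prescribed. If $\Gamma(X)$ has an induced paw, with triangle $a,b,c$ and pendant vertex $d\sim c$, then $(a,c,d,c,b)$ breaks $13,24,35$. Its lift with fixed points $(\alpha,\beta,\gamma,\alpha,\beta)$ is a hole, as observed in \cite[Section 3]{LN}. So $X$ is thin by Lemma \ref{paw}, and its non-isolated elements are those outside $\frat(X)$. Finally $C_X(V)\le\frat(X)$ is normal in $G$, so $C_X(V)\le\frat(G)=1$.
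\end{proof}

\subsection{Dihedral actions}

Suppose that $X$ induces a non-abelian dihedral group on $V$ and that $m=n$. Then $n=2$, so $V$ is an affine plane over $F$. If $x$ induces a generating rotation, each lift of $x$ has a unique fixed point, which can be prescribed. If $x$ induces a reflection, a lift either fixes no point or fixes a line parallel to $C_V(x)$, and both cases occur. Two reflections that generate the dihedral group have non-parallel fixed lines.

\begin{lemma}\label{dihedral}
Let $G=V\rtimes D_s$, where $V$ is irreducible and $D_s$ induces a non-abelian group on it. If $s$ is even or a prime power, then $\Gamma(G)$ is perfect. Otherwise it has a 5-hole.
\end{lemma}
\begin{proof}
The rotation subgroup $\gen\rho$ is cyclic and normal and $C_V(\rho)=0$, so $H^1(D_s,V)=0$. Let $R$ be the set of lifts of generators of $\gen\rho$. Let $T$ and $U$ be the sets of lifts of reflections with and without fixed points. All other vertices are isolated, $R$ and $T$ are independent, and $R$ is completely joined to $U$. If $s$ is a prime power, each element of $U$ lies in a unique maximal subgroup, and Lemma \ref{criteria}(b) applies. If $s$ is even, the quotient $C_2\times C_2$ shows that Lemma \ref{criteria}(c) applies.

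Otherwise $s$ is odd and has at least two distinct prime divisors; let $p$ be one of them. Choose $(e_i)\equiv(0,1,2,0,1)$ modulo $p$ and $(e_i)\equiv(0,1,0,1,2)$ modulo the others. If $\iota$ is a reflection, the elements $\rho^{e_i}\iota$ form a pentagon that breaks every diagonal except 35. Lift the third and fifth terms so that they fix $0$, and the others so that they fix no point.
\end{proof}

\begin{lemma}\label{second}
Let $G=(V\times W)\rtimes Y$ be 2-generated, with $V,W$ irreducible and non-isomorphic. Assume that $Y$ induces a non-abelian dihedral group on $V$, that $H^1(Y,V)=0$, and that there are at most $|W|$ derivations $Y\to W$. Let $Y_0$ be the preimage in $Y$ of the rotation subgroup. If $\Gamma(G)$ has no 5-hole, then $W$ is centralized by $Y_0$ and inverted by $Y\setminus Y_0$.
\end{lemma}
\begin{proof}
Take $Y=\gen{a,b}$ with $a\in Y_0$. A pair generates $G$ as soon as it generates both $V\rtimes Y$ and $W\rtimes Y$, so we may lift $(a,b,a,b,ab)$ to these two groups separately.

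In $V\rtimes Y$, let $x_2$ and $x_5$ fix lines, and let $x_4$ fix no point. Let $x_3$ fix a point lying only on the line of $x_5$, and $x_1$ a point on neither line. This pentagon breaks every diagonal except 14.

For $W\rtimes Y$ we use the notation of Subsection \ref{modules}. Take $\Phi(x_1)=Z_a$ and $\Phi(x_4)=Z_b$, which breaks 14. Make each of $\Phi(x_2),\Phi(x_3),\Phi(x_5)$ empty if possible. If $Z=0$ all three are empty, and we have a hole. So $Z\ne0$, whence $|Z|=|W|$, and each of these three sets is empty or a single point of our choice. If $|W|\ge3$ and $Z_a,Z_b\ne Z$, choose these points outside $Z_a$, $Z_b$ and $Z_a\cup Z_b$ respectively. When both $\Phi(x_2)$ and $\Phi(x_3)$ are points we have $Z_a=Z_b=0$, so they can be taken distinct. Again we have a hole.

The conclusion is clear if $|W|=2$, so let $|W|\ge3$. We have shown that $a$ or $b$ always lies in the proper normal subgroup $K=\{y\mid Z_y=Z\}\le C_Y(W)$. If $Y_0\not\le K$, we could avoid this by replacing, when necessary, first $a$ by $ab^2$ and then $b$ by $ab$. So $K=Y_0$. As $Z\ne0$ and $|W|\ge3$, the action of $Y/Y_0$ on $W$ is non-trivial, and the lemma follows.
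\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\frat(G)=1$. The families (1)--(6) have perfect graphs by Proposition \ref{metab} and Lemma \ref{dihedral}. In (7), $H^1(H,V)=0$ because $H$ is soluble. Each non-isolated element has a unique fixed point on $V$, and its image lies in a unique maximal subgroup of $H$, so Lemma \ref{criteria}(a) applies.

Conversely, assume that $\Gamma(G)$ has no 5-hole and that $G$ is not in (7). By Lemma \ref{socle}, $G=\soc G\rtimes K$ with $K$ faithful on $\soc G$. Call a minimal normal subgroup $V$ \emph{linear} if $G/C_G(V)$ is abelian; then $m\le2n-1=1$. If all of them are linear, then $K$ is abelian, and this inequality shows that no non-trivial module occurs twice in the socle. So Proposition \ref{metab} applies.

Otherwise we claim that every non-linear $V$ has $G/C_G(V)$ dihedral and $H^1(G/V,V)=0$. Take a counterexample with $|G:C_G(V)|$ maximal. By Proposition \ref{abmin} and Lemma \ref{socle}, $V$ is isomorphic to a chief factor of $G/C_G(W)$ for some minimal normal subgroup $W$. Then $C_G(W)<C_G(V)$, so $G/C_G(W)$ is dihedral. Its chief factors are cyclic, so $V$ is linear, a contradiction.

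Fix a non-linear $V$ and write $\soc G=V\times U$ with $U\unlhd G$. By the claim, Lemma \ref{second} applies to every minimal normal subgroup $W\le U$. So the preimage $K_0$ in $K$ of the rotation subgroup centralizes $U$, and $K\setminus K_0$ inverts $U$. In particular $K$ is faithful on $V$, hence dihedral, and all the elements of $UK$ outside $U\times K_0$ are involutions. Being 2-generated, $UK$ is generated by two of these, so $UK\cong D_s$ for some $s$. By Lemma \ref{dihedral}, $G$ is in (6).
\end{proof}

\section{Non-soluble groups}

In this section $L$ is a 2-generated group with a unique minimal normal subgroup $N=S_1\times\dots\times S_n\cong S^n$, where $S$ is non-abelian simple. We regard $L$ as a subgroup of $\aut(S)\wr\sym(n)$. If $x\in L$ has a cycle of length $k$ on the factors, then $x^k$ induces an automorphism on a factor in that cycle, called the \emph{cycle product}. The cycle is \emph{trivial} if this automorphism is. When $x$ is uniformly distributed in a coset of $N$, its cycle products are independent and uniform in cosets of $S$. Also $|C_N(x)|$ is the product of the orders of their centralizers in $S$.

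We let $L$ run through a sequence of such groups with $|N|\to\infty$, and we pass freely to subsequences. All statements are meant for the sufficiently late terms of a suitable subsequence. Thus we are in one of two cases:
\[
\text{(I)}\quad|S|\to\infty;\qquad\qquad\text{(II)}\quad\text{$S$ is fixed and $n\to\infty$.}
\]
Let $\mu$ be the least index of a proper subgroup of $S$. In case (I) we have $|\out S|=\mu^{o(1)}$, and also $\log|\aut S|=\mu^{o(1)}$ if $S$ is of Lie type \cite[Chapter 5]{KL}.

\subsection{Random generation}

By the O'Nan--Scott theorem \cite{AS}, a maximal subgroup $M$ with $MN=L$ is of one of three types.
\begin{enumerate}
\item[(P)] $M\cap N$ is a product of proper subgroups of the $S_i$. The class of $M$ is determined by the class of a core-free maximal subgroup $Y$ of the almost simple group $L_*=N_L(S_1)/C_L(S_1)$, and $|L:M|=|L_*:Y|^n$.
\item[(D)] $M\cap N$ is a product of full diagonal subgroups over a system of minimal blocks of factors, of size $k\ge2$, and $|L:M|=|S|^{n-n/k}$.
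\item[(C)] $M\cap N=1$, and $N_M(S_1)$ induces all the inner automorphisms of $S_1$.
\end{enumerate}
For the action of $L$ on the cosets of $M$, transitivity of $N$ gives $\fix(x)\le|C_N(x)|$.

\begin{lemma}\label{classes}
There are at most $2n^2|\out S|$ conjugacy classes of types (D) and (C).
\end{lemma}
\begin{proof}
In type (D), take $S_j\ne S_1$ in the block of $S_1$, together with the isomorphism $S_1\to S_j$ given by the diagonal, modulo inner automorphisms. The $L$-images of these data determine the blocks and the $N$-class of $M\cap N$, hence the class of $M=N_L(M\cap N)$. This gives at most $n|\out S|$ classes.

In type (C), $M$ defines a homomorphism $P=N_L(S_1)/N\to\aut(S_1)$, whose class modulo inner automorphisms determines the class of $M$ \cite{AS,GK}. Its kernel is the centralizer of a non-abelian factor in a fixed chief series of $P$. As $\out S$ is soluble, there are at most $\log_2n!\le n^2$ such factors. Two of these homomorphisms with the same kernel are conjugate under $\aut(S_1)$, so there are at most $n^2|\out S|$ classes.
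\end{proof}

The next lemma is a quantitative variant of the main result of \cite{LM}.

\begin{lemma}\label{generation}
Let $\gen{x,y}N=L$. In case (I), the proportion of non-generating pairs in $xN\times yN$ is at most $\mu^{-n/3}$. In case (II), if $x$ and $y$ together have at most $4n/5$ trivial cycles, then $x\sim y^u$ for a proportion $1-o(1)$ of the $u\in N$, uniformly in $x$ and $y$.
\end{lemma}
\begin{proof}
(I) The proportion is at most $\sum|L:M|^{-1}$, summed over the classes of maximal supplements of $N$. This is at most $\sigma^n+2n^2|\out S||S|^{-n/2}$, where $\sigma=\sum|L_*:Y|^{-1}$ is summed over the classes of core-free maximal subgroups. So it suffices to show that $\sigma\le\mu^{-1/2}$. The almost simple group $L_*$ has $O(\log^3|L_*|)$ classes of maximal subgroups \cite[Theorem 1.3]{GLT}. This settles the groups of Lie type. If $S$ is alternating, of large degree $\mu$, all but three of the classes have index at least $\binom\mu4$ \cite[Theorems 5.2A and 5.2B]{DM}, so $\sigma=O(\mu^{-1}\log^3\mu)$.

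(II) A class of maximal supplements $M$ contributes at most $\fix(x)\fix(y)/|L:M|$ to the proportion of bad $u$. There are $O(n^2)$ classes, so it suffices to show that this quantity is exponentially small in $n$. Put $k=1$ in types (P) and (C). Recall that two permutations generating a transitive group of degree $l$ have at most $l+1$ cycles in total.

If $|S|^{1/k}\le2^{1/10}$, we use $|C_N(x)||C_N(y)|\le|S|^{n+1}2^{-n/5}$ and obtain the bound $|S|2^{-n/10}$. Otherwise $k$ is bounded. The coset space is then a product $\Theta^l$ preserved by $L$, where $l=n/k$ and $|\Theta|$ is bounded. A cycle of $x$ of length $s$ on the $l$ blocks contributes to $\fix(x)$ a factor equal to the number of fixed points of $x^s$ on $\Theta$. This is at most $|\Theta|-1$ unless $x^s$ centralizes the block, which accounts for $k$ trivial cycles of $x$. The same holds for $y$. So we obtain the bound $|\Theta|(1-1/|\Theta|)^{l/5}$.
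\end{proof}

\begin{lemma}\label{action}
There is an action of $\aut S$ on a set $\Omega$, with $S$ transitive and $|\Omega|>1$, and an $\aut S$-invariant $S$-orbit $\cO\subseteq\Omega^2$ such that $\gen{S_\alpha,S_\beta}=S$ for $(\alpha,\beta)\in\cO$. In case (I) we may also require that $\cO$ is symmetric, that $|\cO|/|\Omega|^2$ is bounded away from zero, and that in each coset of $S$ in $\aut S$ a proportion $\mu^{-o(1)}$ of the elements fix some member of $\cO$.
\end{lemma}
\begin{proof}
For alternating groups other than $A_6$, use the natural action and the pairs of distinct points. For groups of Lie type, including $A_6$, use the Borel subgroups and the opposite pairs, which form the unique largest orbit.

For a sporadic group or the Tits group, take a faithful primitive action of $A=\aut S$, of even degree if $|\out S|=2$; one exists by \cite{Atlas}. When $|\out S|=2$, the non-trivial subdegrees of $S$ have odd sum. So in every case some non-diagonal $S$-orbit $\cO$ is $A$-invariant. Then $\gen{S_\alpha,S_\beta}A_{\alpha\beta}=\gen{A_\alpha,A_\beta}=A$, whence $\gen{S_\alpha,S_\beta}=S$.

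In case (I) we may assume that $S$ is alternating, of a fixed Lie type, or classical of dimension tending to infinity. In the last case we change our choice. We use the singular points and the non-orthogonal pairs or, for linear groups, the incident point--hyperplane pairs and the opposite pairs of these; then $|\cO|\ge|\Omega|^2/5$.

Only the last requirement remains. It suffices to show that, in each coset of $S_{\alpha\beta}$ in $(\aut S)_{\alpha\beta}$, at least half of the elements fix at most $\kappa=\mu^{o(1)}$ points. Indeed, double counting then gives the proportion $1/(2\kappa^2)$. The average number of fixed points on such a coset is at most the number of orbits of $S_{\alpha\beta}$. This number is 3 for alternating groups. For the classical groups of large dimension over $\mathbb F_q$ it is $q^{O(1)}=\mu^{o(1)}$, by Witt's lemma. So in these cases Markov's inequality suffices.

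Let the Lie type be fixed, with $S_\alpha=UT$, $S_{\alpha\beta}=T$ and Weyl group $W$. The coset is $xT$, with $x$ a product of diagonal, field and graph automorphisms. By the uniqueness in the Bruhat decomposition, $y\in xT$ fixes at most $|W||C_U(y)|$ points. Consider the diagram symmetry that defines $S$ if $S$ is twisted, and the one induced by $x$ otherwise. It partitions the positive roots into classes $J$, and $U=\prod U_J$ with uniqueness of expression \cite[Chapter 13]{Ca}. Each $U_J$ has a $\gen{T,x}$-invariant series with at most three factors. If $S$ is untwisted, a factor is a direct product of root groups for linearly independent roots. If $S$ is twisted, it is the additive group of a field, on which $T$ induces a multiplicative subgroup of bounded index. Either way $T$ has boundedly many orbits on each factor. Applying Markov's inequality to the boundedly many factors, we see that $|C_U(y)|$ is bounded for at least half of the $y\in xT$.
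\end{proof}

The group $\aut N$ acts on $\Omega^n$ and preserves $\cO^n$, whose elements we call \emph{arcs}. The group $N$ is transitive on points and on arcs, so every coset of $N$ contains elements fixing any given arc. Since $\gen{N_\omega,N_{\omega'}}=N$ for an arc $(\omega,\omega')$, the arcs form a connected graph on $\Omega^n$. Two elements with a common fixed point do not generate $L$.

\subsection{Cyclic quotients}

\begin{prop}\label{cyclic}
If a coset $X$ generates $L/N$, then $\Gamma(L)$ has a 5-hole with all terms in $X\cup N$ and at least one end of every edge in $X$.
\end{prop}
\begin{proof}
(I) Put $p=|\cO|/|\Omega|^2$. We count closed walks by the eigenvalue multiplicity argument used in \cite{Go}. The adjacency matrix of $\cO$, divided by $|\Omega|$, has the eigenvalue $p$ on the constants, and the squares of its eigenvalues sum to $p$. Every eigenspace orthogonal to the constants has dimension at least the least non-trivial character degree of $S$, which tends to infinity. So the fifth powers of the eigenvalues sum to $p^5+o(1)$, and $\cO$ has at least $p^5|\Omega|^5/2$ closed walks of length 5.

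Let $X^*$ be the set of elements of $X$ that fix an arc; then $|X^*|=\mu^{-o(n)}|X|$. Choose $x\in X^*$ uniformly, and then an arc fixed by $x$ uniformly. This arc is uniform in $\cO^n$. Let $\nu_e$ be the distribution of $x$ given that the arc is $e$.

Now take a uniform closed walk $(\omega_i)_{i\bmod5}$ in $\cO^n$, and choose the $x_i$ independently according to $\nu_{e_i}$, where $e_i=(\omega_{2i},\omega_{2i+1})$. Both $x_i$ and $x_{i+2}$ fix $\omega_{2i}$. The pair $(e_i,e_{i+1})$ takes each value with probability at most $(2/p^3)^n|\cO|^{-2n}$. Hence $(x_i,x_{i+1})$ takes each value with probability at most $\mu^{o(n)}|X|^{-2}$. By Lemma \ref{generation}, we obtain a hole with probability $1-o(1)$.

(II) Every $x\in X$ induces an $n$-cycle, so $|C_N(x)|\le|S|$ and $x$ lies in $O(n^2)$ maximal subgroups. Take a uniform directed walk $\omega_1,\dots,\omega_4$ in $\cO^n$. Choose $x_1\in N_{\omega_1}$ and $x_3\in N_{\omega_4}$, and choose $x_4,x_2,x_5\in X$ fixing the first, second and third arc respectively, all uniformly and independently. All five diagonals are broken.

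The five edges are the pairs $\{x,y\}$, where $(x,y,\omega)$ is one of
\[
(x_2,x_1,\omega_1),\quad(x_5,x_1,\omega_1),\quad(x_2,x_3,\omega_4),\quad(x_4,x_3,\omega_4),\quad(x_5,x_4,\omega_2).
\]
Given $x$ and $\omega$, either $y$ is uniform in $N_\omega$, or $y\in X$ has a distribution invariant under conjugation by $N_\omega$. So a maximal subgroup $M\ni x$ contains $y$ with probability at most $|S|/|N_\omega:N_\omega\cap M|$. In types (D) and (C) this index is at least $|N_\omega|^{1/2}\ge2^{n/2}$.

In type (P), condition on $x$ and on the point $\omega'$ of the walk next to $\omega$ on the side of $x$. The coordinates of $\omega$ are then independent, and each is uniform in an orbit of the stabilizer of the corresponding coordinate of $\omega'$. The stabilizers of the points in such an orbit generate $S$, since they generate a non-trivial normal subgroup of $\gen{S_\alpha,S_\beta}$. So each coordinate contributes a factor at least 2 to the index with probability at least $1/|\Omega|$, and the reciprocal of the index has mean at most $(1-1/(2|\Omega|))^n$. Summing over $M$, we get $x\sim y$ with probability $1-o(1)$.
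\end{proof}

\subsection{Crown-based powers}

Let $L_\delta=\{(l_1,\dots,l_\delta)\in L^\delta\mid l_1N=\dots=l_\delta N\}$, and let $\Lambda$ be the group of automorphisms of $L$ that act trivially on $L/N$. Two elements $(x_j)$ and $(y_j)$ generate $L_\delta$ if and only if the pairs $(x_j,y_j)$ generate $L$ and lie in distinct $\Lambda$-orbits \cite[Section 2]{DL}. We have $|\Lambda:N|\le n|\out S|$, because $\Lambda/N$ centralizes $L/N$ in $\out S\wr\sym(n)$ and $L$ is transitive on the factors.

Fix cosets $A,B$ generating $L/N$, and put $C=AB$. We treat the three cosets as distinct even when they coincide as sets. Replacing $(A,B)$ by $(AB,B^{-1})$ if necessary, we assume that $C$ has at most $(n+1)/2$ cycles.

For $X\in\{A,B,C\}$ we define a non-empty union of $N$-classes $X^*\subseteq X$. In case (I), and for $X=C$ in case (II), it consists of the elements that fix an arc. For $X=A,B$ in case (II), it consists of the elements that fix a point and have no trivial cycle; these exist because $S_\alpha\ne1$.

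\begin{lemma}\label{random}
Let $X,Y$ be two of the three cosets. Let $x$ be uniform in $X$ or in $X^*$, and let $y$ be independent of $x$ and uniform in $Y$ or in $Y^*$.
\begin{enumerate}
\item[(a)] $x\sim y$ with probability $1-o(1)$.
\item[(b)] The mean of $|C_\Lambda(x)|/|N|$ is $o(1)$.
\item[(c)] For some constant $\eta>0$, at least $\eta|N|$ elements of $X$ have no $\Lambda$-conjugate in $X^*$.
\item[(d)] There is a random pair in $X^*\times Y^*$, with uniform marginals, that never generates $L$. We call it a \emph{coupled} pair.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (I), $|X^*|=\mu^{-o(n)}|X|$, so (a) follows from Lemma \ref{generation}. The mean of $|C_N(x)|$ over $X$ is at most the number of classes of $N$, which is at most $(2|S|/\mu)^n$. This gives (b). The elements of $X$ fix one point on average, and those of $X^*$ fix at least two, so (c) holds with $\eta=1/2$.

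In case (II), a uniform element of a coset has at most $n/4$ trivial cycles with probability $1-o(1)$. The elements of $C^*$ have at most $(n+1)/2$, and those of $A^*,B^*$ have none. So (a) follows from Lemma \ref{generation}. An element with $t$ trivial cycles has $|C_N(x)|\le2^{t-n}|N|$, which gives (b). Each coset of $S$ in $\aut S$ contains an element fixing two points of $\Omega$, hence also one fixing none. So (c) holds with $\eta=1/|S|$.

For (d), a uniformly chosen fixed point of a uniform element of $X^*$ is uniform in $\Omega^n$, and likewise for $Y^*$. So the two choices can be coupled to give the same point.
\end{proof}

\begin{lemma}\label{three}
For some ordering $X,Y,Z$ of the three cosets, $L$ has a pentagon in $X\times Y\times X\times Y\times Z$ that breaks $14,25,35$.
\end{lemma}
\begin{proof}
Call an element of $X^*$ \emph{typical} if it is adjacent to more than three quarters of $Y^*$ for both of the other cosets $Y$. By Lemma \ref{random}(a), almost all elements of $X^*$ are typical, and this notion is invariant under $N$. So the set $T_\omega$ of typical elements fixing a point $\omega$ meets all three cosets, and every arc is fixed by a typical element of $C^*$.

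Suppose that $x\nsim z$ and $z\nsim y$ imply $x\nsim y$ whenever $x,y,z$ are typical and come from three different cosets. Let $a\in A^*$ be typical. If $a$ is non-adjacent to one element of $T_\omega$ from $B$ or $C$, then two applications of the supposition show that it is non-adjacent to all of them. This holds when $a$ fixes $\omega$, and it passes from one end of an arc to the other. By connectivity $a$ is adjacent to no typical element of $B^*$, which is absurd.

So, for some ordering, there are typical $x_3\in X^*$, $x_2\in Y^*$, $x_5\in Z^*$ with $x_2\sim x_3$ and $x_2,x_3\nsim x_5$. Let $(x_1,x_4)$ be a coupled pair in $X^*\times Y^*$. Each of the conditions $x_1\sim x_2$, $x_1\sim x_5$, $x_4\sim x_3$, $x_4\sim x_5$ fails with probability less than $1/4$, so they can all be satisfied.
\end{proof}

\begin{prop}\label{crown}
Let $\delta\ge2$, possibly depending on $L$, and assume that $L_\delta$ is 2-generated. For some ordering $X,Y,Z$ of the three cosets, $\Gamma(L_\delta)$ has a 5-hole with image $(X,Y,X,Y,Z)$ in $L/N$.
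\end{prop}
\begin{proof}
Call a family of pentagons of $L$ with the same image in $L/N$ \emph{independent} if, for each $i$, their edges $(x_i,x_{i+1})$ lie in distinct $\Lambda$-orbits. Any $\delta$ independent pentagons are the coordinates of a pentagon of $L_\delta$. Put $P(a,b)=(a,b,a,b,ab)$. As $(a,b)$ runs through representatives of the $\Lambda$-orbits of generating pairs in $A\times B$, the $P(a,b)$ form an independent family. It has at least $\delta$ members, by Gasch\"utz's lemma.

Each of the following three exchanges preserves the set of $i$-th edges for every $i$.
\begin{enumerate}
\item[(i)] Replace $P(a,b),P(a',b)$ by $(a,b,a',b,ab)$, $(a',b,a,b,a'b)$.
\item[(ii)] Replace $P(a,b),P(a,b')$ by $(a,b',a,b,ab)$, $(a,b,a,b',ab')$.
\item[(iii)] If $ab=a'b'=c$, replace $P(a,b),P(a',b'),P(a,d),P(a',d)$ by
\[
(a,d,a',b',c),\quad(a',d,a,b,c),\quad(a,b,a,d,ad),\quad(a',b',a',d,a'd).
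\]
\end{enumerate}
We choose the elements at random, independently for the three exchanges. In (i), take a coupled pair $(a',c)\in A^*\times C^*$ and a uniform $b\in B$, and put $a=cb^{-1}$. In (ii), take a coupled pair $(b',c)\in B^*\times C^*$ and a uniform $a\in A$, and put $b=a^{-1}c$. In (iii), take a coupled pair $(a,b')\in A^*\times B^*$ and uniform $c\in C$, $d\in B$; these determine $b$ and $a'$. The first new pentagon then breaks $24,35$ in (i), $13,25$ in (ii), and $14$ in (iii).

We need the eight pairs that index the old pentagons to generate $L$ and to lie in distinct orbits. Each is obtained, by at most one Nielsen move, from independent elements $x,y$ as in Lemma \ref{random}, with $y$ uniform in its coset. So it generates with probability $1-o(1)$. Given $x$, it lies in a prescribed orbit with probability at most $|C_\Lambda(x)|/|N|$. Hence, with probability $1-o(1)$, pairs from different exchanges lie in different orbits, and so do the pairs $(a,b),(a,d)$ and the pairs $(a',b'),(a',d)$ in (iii). The remaining coincidences are excluded if $a,a'$ are not $\Lambda$-conjugate in (i) and (iii), and $b,b'$ are not in (ii). By Lemma \ref{random}(c), this has probability at least $\eta^3$.

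So the eight pairs can be included among our orbit representatives, and the three exchanges can be made together. If $\delta\ge3$, any $\delta$ members of the new family that include the first pentagon of each exchange give a hole.

If $\delta=2$, take the pentagon of Lemma \ref{three}. There are at least eight orbits of generating triples $(a,b,ab)$, and each edge of this pentagon occurs in exactly one of them. Take a triple from an orbit in which none occurs, and order it as $(x,y,z)\in X\times Y\times Z$. The pentagon $(x,y,x,y,z)$ is independent of the first one and breaks 13 and 24.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radical}]
Suppose that there is a sequence of 2-generated groups $G$ without 5-holes in which the index of the soluble radical tends to infinity. We may assume $\frat(G)=1$. Consider the minimal normal subgroups $N$ for which $G/C_G(N)$ is not soluble. The intersection of their centralizers is soluble, by Lemma \ref{socle}. Among them choose $N$ with $L=G/C_G(N)$ of largest order, taking $N$ abelian if possible. A 2-generated group has boundedly many normal subgroups of bounded index, so $|L|\to\infty$.

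Suppose that $N$ is abelian. By Proposition \ref{abmin} and Lemma \ref{socle}, it is isomorphic to a chief factor of $G/WC_G(W)$ for some minimal normal subgroup $W$. Then $C_G(W)<C_G(N)$, against our choice. So $N$ is non-abelian. We identify it with the socle of $L$, and $|N|\to\infty$.

No chief factor $E$ of $G/\soc G$ satisfies $G/C_G(E)\cong L$. Otherwise $L$ would be a quotient of some $G/WC_G(W)$, and maximality would force $W$ to be abelian with $|G:C_G(W)|=|L|$, again against our choice. So all the chief factors in the crown of $N$, say $\delta$ in number, occur in $\soc G$. Let $U\cong N^\delta$ be their product. By \cite[Propositions 9 and 11]{DeL}, there is $R\unlhd G$ such that $G/R\cong L_\delta$, the subgroup $U$ maps isomorphically onto the socle of $L_\delta$, and any subgroup $H$ with $HU=HR=G$ equals $G$. Consequently, a pentagon of $G/U$ and a pentagon of $L_\delta$ with the same image in $L/N$ come from a pentagon of $G$.

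If $G/N$ is cyclic, then $\delta=1$. Applying Proposition \ref{cyclic} to the image of a generator of $G/N$, we obtain a 5-hole in $\Gamma(G)$.

Otherwise let $G=\gen{a,b}$, and let $A,B,C$ be the images of $a,b,ab$ in $L/N$, normalized as above. For every ordering $x,y,z$ of $a,b,ab$, the sequence $(x,y,x,y,z)$ gives a pentagon of $G/U$. If $\delta\ge2$, Proposition \ref{crown} yields a 5-hole in $\Gamma(G)$. If $\delta=1$, then 13 and 24 are broken in the non-cyclic group $G/N$, and Lemma \ref{three} breaks the other three diagonals. In every case we have a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} M. Aschbacher and L. Scott, \emph{Maximal subgroups of finite groups}, J. Algebra \textbf{92} (1985), 44--80.
\bibitem{BGH} T. C. Burness, R. M. Guralnick and S. Harper, \emph{The spread of a finite group}, Ann. of Math. \textbf{193} (2021), 619--687.
\bibitem{Ca} R. W. Carter, \emph{Simple groups of Lie type}, Wiley, 1972.
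\bibitem{CRST} M. Chudnovsky, N. Robertson, P. Seymour and R. Thomas, \emph{The strong perfect graph theorem}, Ann. of Math. \textbf{164} (2006), 51--229.
\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.
\bibitem{CL} E. Crestani and A. Lucchini, \emph{The generating graph of finite soluble groups}, Israel J. Math. \textbf{198} (2013), 63--74.
\bibitem{DL} F. Dalla Volta and A. Lucchini, \emph{Finite groups that need more generators than any proper quotient}, J. Austral. Math. Soc. Ser. A \textbf{64} (1998), 82--91.
\bibitem{DeL} E. Detomi and A. Lucchini, \emph{Crowns and factorization of the probabilistic zeta function of a finite group}, J. Algebra \textbf{265} (2003), 651--668.
\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Springer, 1996.
\bibitem{Go} W. T. Gowers, \emph{Quasirandom groups}, Combin. Probab. Comput. \textbf{17} (2008), 363--387.
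\bibitem{GK} F. Gross and L. G. Kov\'acs, \emph{On normal subgroups which are direct products}, J. Algebra \textbf{90} (1984), 133--168.
\bibitem{GH} R. M. Guralnick and C. Hoffman, \emph{The first cohomology group and generation of simple groups}, Groups and geometries (Siena, 1996), Birkh\"auser, 1998, 81--89.
\bibitem{GLT} R. M. Guralnick, M. Larsen and P. H. Tiep, \emph{Representation growth in positive characteristic and conjugacy classes of maximal subgroups}, Duke Math. J. \textbf{161} (2012), 107--137.
\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.
\bibitem{LM} A. Lucchini and F. Morini, \emph{The probability of generating finite groups with a unique minimal normal subgroup}, Pacific J. Math. \textbf{203} (2002), 429--440.
\bibitem{LN} A. Lucchini and D. Nemmi, \emph{Forbidden subgraphs in generating graphs of finite groups}, Algebr. Comb. \textbf{5} (2022), 925--946. Results are numbered as in arXiv:2104.10867.
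\bibitem{Ol} S. Olariu, \emph{Paw-free graphs}, Inform. Process. Lett. \textbf{28} (1988), 53--54.
\bibitem{Sc} L. L. Scott, \emph{Matrices and cohomology}, Ann. of Math. \textbf{105} (1977), 473--492.
\end{thebibliography}
\end{document}
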